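# Localized states and Poisson statistics in topologically disordered systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Triangulations with random diagonals and their dual mosaics are basic models of disorder in connectivity alone. Numerical spectra of their tight-binding Hamiltonians show level repulsion. We prove that this repulsion does not survive the thermodynamic limit, for either graph and any flip probability $0<p<1$. The states near the lower band edge are localized, and the fraction of spacings below a small $s$ is at least of order $s$. For the mosaic, the spacing distribution in this energy range converges to Poisson's law.

**Keywords:** Random tessellations; Anderson localization; Bernoulli disorder; Level spacings

## 1 Introduction

In froths and amorphous solids, much of the disorder lies in which sites are neighbors. Le Caër's model [1] isolates this effect by giving each square of a square lattice a random diagonal. Grimm, Römer and Schliecker [2] diagonalized the tight-binding Hamiltonians of this triangulation and of its dual mosaic. They found level repulsion and, with growing size, a trend towards the spacing distribution of the Gaussian orthogonal ensemble (GOE). Later numerical work on planar Voronoi–Delaunay lattices points to localization instead [3]. We know of no proof of either behavior for these graphs.

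Rigorous work has mostly concerned random potentials. For potentials with a density, multiscale analysis [4] and Minami's estimate [5] give localization and Poisson statistics at band edges. Pure point spectrum at all energies has been announced for uniform potentials in two dimensions [6]. For two-valued potentials, edge localization is known [7–10], and so are Poisson statistics in one dimension [11]. The proofs in [7–10] use that eigenvalues increase with the potential. A flip removes bonds and adds others, so it is two-valued and also has no definite sign.

Here we prove that the spacing distribution studied in [2] does not tend to that of the GOE. The main step is Lemma 3, which replaces monotonicity. We then remove resonances by successive Schur complements and a martingale argument, an idea used for potentials by Imbrie [12] and by Liu, Shi and Zhang [13].

## 2 Tight-binding model on Le Caër's graphs

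Label each plaquette of $\mathbb Z^2$ by its lower left corner $x$. Independent variables $\omega_x\in\{0,1\}$, with $\mathbb P(\omega_x=1)=p$, select the diagonals. The triangulation has one vertex at each site. The mosaic has two, the triangles of the plaquette, and joins triangles that share a side.

Let $H$ be the adjacency operator of either graph, $H_\Lambda$ its restriction to a set of sites, and $G_\Lambda=(H_\Lambda-E)^{-1}$. Distances are in the maximum norm, and $B_r(x)$ is the square of radius $r$. Put $E_0=-4$ for the triangulation and $E_0=-3$ for the mosaic.

Let $\mathcal N$ be the integrated density of states per vertex. On the $L\times L$ torus, $H$ has eigenvalues $\lambda_1\le\dots\le\lambda_N$, with unfolded spacings $s_j=N[\mathcal N(\lambda_{j+1})-\mathcal N(\lambda_j)]$.

**Theorem 1.** *Let $0<p<1$. There is $\delta>0$ such that $\kappa=\mathcal N(E_0+\delta)>0$ and the following hold for all $s>0$, with $I=[E_0,E_0+\delta]$.*

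*(a) For both graphs,*
$$\liminf_{L\to\infty}\frac1N\,\mathbb E\,\#\{j:s_j\le s\}\ \ge\ \kappa\Big(1-\frac{1-e^{-s}}s\Big)=\frac{\kappa s}2+O(s^2).\tag{1}$$

*(b) For the mosaic,*
$$\lim_{L\to\infty}\frac1{\kappa N}\,\mathbb E\,\#\{j:\lambda_j\in I,\ s_j\le s\}=1-e^{-s}.\tag{2}$$

For the GOE the fraction of spacings below $s$ is $O(s^2)$ [14]. Thus (1) excludes this limit, and every other limiting density that vanishes at $s=0$.

**Theorem 2.** *Almost surely, $H$ on the infinite graph has pure point spectrum in $I$, with eigenfunctions that are $O(e^{-|x|^\zeta})$ for every $\zeta<1$. For the mosaic, all eigenvalues in $I$ are simple.*

We first collect some properties of the graphs. Throughout, $c$ and $C$ are positive constants.

*Zero modes.* The quadratic form of $K=H-E_0$ is a sum of nonnegative local terms,
$$K(\phi)=\sum_{\text{plaquettes}}\tfrac12\big[(a+b+c)^2+(a+c+d)^2+b^2+d^2\big]\quad\text{or}\quad K(\phi)=\sum_{\text{edges }vv'}(\phi_v+\phi_{v'})^2,\tag{3}$$
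for the triangulation and the mosaic respectively. Here $a,c$ are the values of $\phi$ at the ends of the diagonal, and $b,d$ those at the other corners. In both cases $0\le K\le12$.

If $\omega$ is a checkerboard, all terms vanish on a function $h$. In the triangulation, $h=0$ at vertices of degree four, and $h=\pm1$ alternates along the diagonals. The mosaic is then bipartite, and $h=\pm1$ on its sublattices.

A *defect* is a $2\times2$ block of plaquettes with odd $\sum\omega_x$. It contains an odd face of the mosaic, and two adjacent plaquettes with parallel diagonals. The terms of that face or pair vanish only if $\phi$ vanishes there. Also, the maximum of $|\phi|$ changes between adjacent plaquettes by at most $C$ times the square root of their terms. If there is a defect within distance $\rho$ of $v$, Cauchy–Schwarz therefore gives
$$\phi(v)^2\le C\rho\,K(\phi),\tag{4}$$
using only the terms of the defect and of a path to it.

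*Propagation.* Order the vertices from left to right in *layers*. In the triangulation these are the columns. In the mosaic, the left triangles of a column form one layer and its right triangles the next. The *successor* of $v$ is the vertex of the next layer in the same row.

The equation $(H_\Lambda-E)\phi=0$ at the successor expresses $\phi(v)$ through values in later layers and, with coefficient $-1$, values one row up or down in the same layer. Repeated moves within a layer keep their direction and follow a vertical run of equal $\omega_x$. This gives two versions of the cone property (compare [9]), valid wherever the equation holds.

- **(P1)** For $|E|\le4$, each vertex starts a path that never moves left, has steps of length at most 2, and loses at most a factor 12 in $|\phi|$ per step. If there is no vertical run of length $\ell^2$, then $\ell^6$ steps advance at least $\ell^4/3$ columns.
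- **(P2)** In a rectangle of height at most $3L$, with $L$ large and $|E|\le 8$, the norm of $\phi$ on two adjacent columns changes by at most a factor $L^3$ when the pair moves by one column. By reflection this holds in both directions.

## 3 Response to local flips

A *patch* is an $R\times R$ square of plaquettes. Its vertex set $D$ consists of their corners or, in the mosaic, of their triangles and all neighbors of these. The boundary $\partial D$ consists of the perimeter vertices, or of the outer neighbors.

For a configuration $\sigma$ on the patch, let $K_\sigma$ be the sum of the terms (3) of its plaquettes, or of the edges meeting its triangles. Let $\sigma_0$ be a checkerboard with its four corner plaquettes flipped. Let $\mathcal F$ be the set of configurations within two flips of $\sigma_0$. Each contains a defect, so $K_\sigma>0$ on $\mathcal F$.

**Lemma 3.** *There are $R,\varepsilon,c>0$ with the following property. Let a symmetric matrix $X$ and a real vector $\beta$ be supported on $\partial D$, with $-\varepsilon\le X\le20$, and let $0\le e\le\varepsilon$. Then $T_\sigma=K_\sigma+X-e\ge c$ on $\mathcal F$, and $f(\sigma)=\beta^TT_\sigma^{-1}\beta$ satisfies*
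$$\max_{\mathcal F}f-\min_{\mathcal F}f\ge c|\beta|^2 .$$

*Proof.* By compactness it suffices to show, for large $R$, that $\beta=0$ whenever $X\ge0$, $e=0$ and $f$ is constant. Below, constants do not depend on $R$, and $o(1)$ refers to $R\to\infty$, uniformly in $X$ and $\beta$.

Put $T=T_{\sigma_0}$, $\psi=T^{-1}\beta$ and $V=K_\sigma-K_{\sigma_0}$. Since $-f(\sigma)$ is the minimum of $T_\sigma(\phi)-2\beta\cdot\phi$, constancy of $f$ means
$$\min_\chi\,[\,T(\chi)+V(\psi+\chi)\,]=0\qquad(\sigma\in\mathcal F).\tag{5}$$
The choice $\chi=-V\psi/40$ gives
$$V(\psi)\ge|V\psi|^2/40.\tag{6}$$

For one flip in the triangulation, $V(\psi)=2(bd-ac)$ and $|V\psi|^2=a^2+b^2+c^2+d^2$. By (6), the maximum of $|\psi|$ on a plaquette is at most $C$ times its maximum on any one side. Adjacent plaquettes therefore have comparable maxima.

In the mosaic, let $a,b$ be the values on the two triangles and $a',b'$ those on their respective horizontal neighbors. One may equally use the vertical neighbors, since exchanging either pair of edges produces the flipped graph. Then
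$$V=-2(a-b)(a'-b')=q_+^2-q_-^2,\qquad q_\pm=\frac{(a-b)\mp(a'-b')}{\sqrt2},$$
and $|V\psi|^2=2(a-b)^2+2(a'-b')^2$. Note that $q_-(h)=0$ and $q_+(h)\ne0$.

**Step 1.** *Near each plaquette $P$ of the central square of side $R/2$, there is a number $t_P$ with*
$$\psi=t_Ph+o(1)\,|t_P|.\tag{7}$$

Let $\eta$ be a logarithmic cutoff that equals 1 near $P$ and vanishes beyond distance $R/8$. Then $K(\eta h)\le C\sum|\nabla\eta|^2\le C/\ln R$. Insert $\chi=t\eta h+\chi_0$ in (5), with $\chi_0$ supported on $P$. For the flip of $P$ this gives
$$V(\psi+th+\chi_0)+K(\chi_0)\ge-o(1)\,t^2.\tag{8}$$

*Triangulation.* Choose $t$ so that $\psi+th$ has equal values at the ends of the diagonal, and put $g=a+c$. The minimum of the left side of (8) over the four values of $\chi_0$ is
$$\tfrac38(b+d)^2-\tfrac23(b-d)^2-\tfrac{21}{32}g^2-\tfrac18g(b+d).$$
Let $g_\pm$ be the corresponding sums on the two plaquettes that touch $P$ only at its corners of degree four. The equation $K\psi=0$ at these corners reads $b=-(g+g_+)/4$ and $d=-(g+g_-)/4$. With $\gamma=g_++g_-$ and $\mu=\max_P|\psi|$, we obtain
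$$g_+g_-\ge\frac{\gamma^2}{16}+3\Big(g-\frac\gamma8\Big)^2-o(1)\,\mu^2.\tag{9}$$

Consider (9) without its error term along a diagonal string of twelve plaquettes. If one $g$ vanishes, all do. Otherwise $g_+g_-\ge\gamma^2/16$ confines $g_+/g_-$ to $[1/14,14]$. But the right side is also at least $\frac{12}7g^2$, so this ratio grows by a factor at least $(12/7)^2$ at each step. Hence zero is the only solution.

By homogeneity and compactness, (9) forces $g=o(\mu)$ near $P$. The values at vertices of degree four are then $o(\mu)$ too, which proves (7).

*Mosaic.* Put $t_P=q_+(\psi)/q_+(h)$. Taking $t=-t_P$ and $\chi_0=0$ in (8) gives $q_-(\psi)=o(|t_P|)$.

Now flip two plaquettes $P,P'$ at distance between 10 and 30. For the minimizer in (5), with sums over these two plaquettes,
$$\sum q_+(\psi+\chi)^2+\Big[T(\chi)-\sum q_-(\chi)^2\Big]=\sum\big[q_-(\psi)^2+2q_-(\psi)q_-(\chi)\big].$$
Each $q_-(\chi)^2$ is at most the sum of the terms of the two exchanged edges. The ends of each such edge remain joined by the rest of a face. So the bracket on the left is at least $c|\chi-th|^2$ on the vertices involved, for some $t$.

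Since $q_-(\chi)=q_-(\chi-th)$, both $|t_P+t|$ and $|t_{P'}+t|$ are at most $C\sum|q_-(\psi)|$. Thus $t_{P'}=(1+o(1))t_P$. Comparison with a third plaquette extends this to closer pairs.

For $\phi=\psi-t_Ph$, the differences $a-b$ and $a'-b'$ are therefore $o(|t_P|)$ near $P$. Subtracting the equations at the two triangles gives the same for the vertical neighbors. Up to such errors, $\phi$ depends only on the plaquette, has period two in both directions, and obeys $4\phi(x)+\phi(x+e_1)+\phi(x+e_2)=0$. Diagonal dominance gives (7).

**Step 2.** *The function $\psi$ vanishes on the central square.*

Otherwise (7) shows that $w=\psi/h$ has constant sign there on the support of $h$, with neighboring ratios $1+o(1)$. Moreover $w$ is harmonic for positive symmetric weights. In the mosaic these are 1 on each edge. In the triangulation, eliminating the vertices of degree four gives weights $\frac12$ and $\frac14$ for first and second neighbors on the remaining square lattice.

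Divide the equation at $x$ by $w_x$ and sum over the central square. The boundary terms are $o(R)$, so
$$\sum_{x\sim y}\frac{(w_x-w_y)^2}{w_xw_y}=o(R).$$
Hence near some plaquette $P$ we have $\psi=th+\varphi$, with $t\neq0$ and $|\varphi|^2=o(t^2/R)$.

Flip $P$, and write $V=k'-k$ in terms of the new and old local terms. Then $k(h)=0$ and $k'(h)>0$. The surrounding terms vanish only on multiples of $h$, so $k\le(1-c)T$. Using (4), we get for every $\chi$
$$T(\chi)+V(\psi+\chi)\ge k'(th+\varphi+\chi)+cT(\chi)-C|\varphi|^2\ge ct^2/R-C|\varphi|^2>0 .$$
This contradicts (5).

**Step 3.** *The function $\psi$ vanishes on $D$.*

In the triangulation this follows from the comparison of adjacent plaquettes. In the mosaic, suppose $\psi=0$ on a rectangle of plaquettes with sides at least 3. By (6), $a=b$ implies $a'=b'$, so $\psi$ vanishes on the outer neighbors of the rectangle.

Consider an adjoining line of plaquettes in the patch, say a column. In each of them the near triangle has value 0 and the far one some value $t$. The equation at the near triangle gives its vertical neighbor the value $-t$. If the vertical neighbor of the far triangle has value $t'$, then (6) gives $-t(t+t')\ge ct^2$. Thus $t'=0$ forces $t=0$.

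Away from the ends of the column, the neighbor with value $-t$ is either a near triangle or a far triangle whose own $t'$ is zero. In both cases $t=0$. At an end, one of the two vertical neighbors is now known to vanish, and again $t=0$. So the rectangle can be enlarged until it fills the patch. Finally, $\beta=T\psi=0$. ∎

## 4 Density of states

We obtain a continuity bound for $\mathcal N$ from estimates on Green functions. An *$r$-box* is a rectangle $Q$ with both sides between $r$ and $3r$. It is *regular* at $E$ if
$$\|G_Q\|\le e^{r^{1/4}},\qquad |G_Q(x,y)|\le e^{-r^{1/2}}\quad\text{for }|x-y|\ge r/2 .$$

**Proposition 4.** *There are $r_0,\delta>0$ such that, for $r\ge r_0$ and $E\in[E_0,E_0+2\delta]$, each $r$-box is regular with probability at least $1-\exp(-r^{1/200})$.*

The proof is by induction on $r$. We fix $R,\varepsilon$ first, then $r_0$, then the scale at which the induction starts, and $\delta$ last. Constants do not depend on $\delta$ once it is small. The scale $\ell$ is always large.

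*Initial scales.* Put $\rho=r^{1/10}$. Except with probability $Cr^2e^{-c\rho^2}$, every square of side $\rho$ in $Q$ contains a defect. Then (4) gives $K_Q\ge c\rho^{-3}$. Expanding $K_Q^{-1}$ in powers of $1-K_Q/12$ shows that $Q$ is regular at $E_0$, with strict inequalities, for large $r$. By continuity, any finite range of scales above $r_0$ is covered by taking $\delta$ small.

*Patching.* Let $\Sigma$ be a rectangle with sides at least $\ell$. If $Q=B_\ell(x)\cap\Sigma$ is regular, the resolvent identity gives
$$|\phi(x)|\le2e^{\ell^{1/4}}\|(H_\Sigma-E)\phi\|_Q+e^{-\ell^{1/2}/2}\max_{|y-x|\le\ell+1}|\phi(y)|.\tag{10}$$
If all $\ell$-boxes in $\Sigma$ are regular, summing and iterating (10) gives
$$\|G_\Sigma\|\le M:=e^{2\ell^{1/4}},\qquad|G_\Sigma(x,y)|\le e^{-|x-y|/\ell}\quad(|x-y|>\ell).\tag{11}$$
Both statements remain true if $E$ moves by at most $e^{-\ell/3}$.

If (10) is available outside a set of $k$ vertices, then $\|\phi\|\le M\|(H_\Sigma-E)\phi\|$ for all $\phi$ vanishing on that set. Hence $G_\Sigma$ has at most $k$ singular values above $M$.

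*Finding a patch.* Call $x\in\Sigma$ *clear* if $B_\rho(x)\cap\Sigma$ is regular for all $r_0\le\rho\le\ell$. Call $\Sigma$ *passable* if every path of diameter at least $\ell^3$, with steps of length at most 2, contains a clear site. If the proposition holds up to scale $\ell$, then $\Sigma$ is passable except with probability $|\Sigma|2^{-\ell}$.

Indeed, on a path without clear sites, center an irregular box at each site. Select disjoint ones greedily by decreasing radius. Their doubles cover the path. We obtain a chain of $\ell$ disjoint irregular boxes with $|x_i-x_{i+1}|\le3(\rho_i+\rho_{i+1})$. By independence, the expected number of such chains is at most
$$|\Sigma|\Big(\sum_{\rho\ge r_0}\rho^4\exp(-\rho^{1/200})\Big)^\ell\le|\Sigma|\,2^{-\ell}$$
for large $r_0$.

**Lemma 5.** *Let $E\in[E_0,E_0+3\delta]$, and let $\Sigma$ have no vertical run of length $\ell^2$. Let $\mathcal A=H_\Sigma-E-S$, with $S$ symmetric and $\|\mathcal A^{-1}\|\le2M$, and let $\psi=\mathcal A^{-1}u$. Suppose that $S$ and $u$ vanish on all layers after that of a vertex $z$. Suppose also that at least $\ell^7$ columns lie to the right of $z$, all contained in a passable rectangle made of columns of $\Sigma$.*

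*Then there is a patch within distance $3\ell^6$ of $z$, at least $\ell^3$ columns to its right, such that inserting $\sigma\in\mathcal F\cup\{\omega\}$ there gives*
$$u^T\mathcal A_\sigma^{-1}u=\mathrm{const}+\beta^TT_\sigma^{-1}\beta,\qquad\beta=T_\omega\psi|_D,\qquad|\beta|\ge e^{-3\ell^6}|\psi(z)|.\tag{12}$$
*Here $T_\sigma$ and $\beta$ are as in Lemma 3, and $c\le T_\sigma\le C$. Passability at an energy within $e^{-\ell/3}$ of $E$ suffices.*

*Proof.* Follow (P1) for $\ell^6$ steps. The part of the path more than $2\ell^3$ columns beyond $z$ visits a clear site $x$. Choose $D\subset\Sigma$ containing the visited vertex.

This choice fails only for an outermost triangle in the top or bottom row of the mosaic. Such a triangle has two neighbors in $\Sigma$, at most one of them outermost. The equations at these one or two outermost triangles bound $|\psi|$ there by its value at a nearby inner triangle, which we use instead.

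On $D\times D$, the Green functions of $B_\rho(x)\cap\Sigma$ and $B_{\rho+1}(x)\cap\Sigma$ differ by at most $C\rho\,e^{(\rho+1)^{1/4}-\rho^{1/2}}$. The last one differs from $\mathcal A^{-1}$ by at most $C\ell Me^{-\ell^{1/2}}$. For large $r_0$ and small $\delta$, the block $(\mathcal A^{-1})_{DD}$ is therefore as close as we wish to $(K_Q^{-1})_{DD}$, where $Q=B_{r_0}(x)\cap\Sigma$.

The inverse of the latter block is the form obtained by minimizing $K$ over extensions from $D$ to $Q$. It lies between $K_\omega$ and 12, and is at least $c(r_0)>0$. Hence the Schur complement of $\mathcal A$ on $D$ is $T_\omega=K_\omega+X-(E-E_0)$, with $X$ as in Lemma 3. Neither $X$ nor the induced source $\beta$ depends on the configuration in the patch. Block inversion gives (12). ∎

*Removing resonances.* Let $\Lambda$ be an $L$-box and $\ell=\lceil L^{1/200}\rceil$. Regularity is a closed condition on $E$, so we may take $E$ transcendental. Then all restrictions of $H-E$ are invertible.

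Call an interval of columns *good* if all its $\ell$-boxes are regular and it has no vertical run of length $\ell^2$. Give an arbitrary column of $\Lambda$ the number 1. Let $A_r$ be the hopping from column $r+1$ to column $r$, and put
$$S_r=A_r^T\big(G_{\le r}-G_{[1,r]}\big)A_r ,$$
where $G_{\le r}$ belongs to all columns of $\Lambda$ up to $r$. This matrix acts on the first layer of column $r+1$. By Schur's formula, for $r'>r$,
$$G_{\le r'}=(H_{[1,r']}-E-S_r)^{-1}\quad\text{on the columns }r+1,\dots,r'.\tag{13}$$
Let $m_r$ count the eigenvalues of $S_r$ of modulus greater than $M^{-2}$.

**Lemma 6.** *Let $r\ge\ell$ and $r'=r+\ell^8$. If $[1,r']$ is good, then $m_{r'}\le m_r$. Conditionally on any configuration of the columns up to $r+1$ with $m_r\ge1$, the event*
$$\mathcal E=\{[1,r']\text{ is good and }m_{r'}=m_r\}$$
*has probability at most $1-c\ell^{-12}$.*

*Proof.* Write $S_r=S+U\tau U^T$, where $\|S\|\le M^{-2}$, the diagonal matrix $\tau$ contains the $m_r$ large eigenvalues, and $U$ has orthonormal columns. Put $\mathcal G=(H_{[1,r']}-E-S)^{-1}$.

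If $[1,r']$ is good, (11) gives $\|\mathcal G\|\le2M$, and the block of $\mathcal G$ between columns $r+1$ and $r'$ has norm at most $e^{-2\ell^7/3}$. By (13) and Woodbury's formula,
$$S_{r'}=O(e^{-\ell^7})+A_{r'}^T\mathcal GU\,\big(\tau^{-1}-U^T\mathcal GU\big)^{-1}\,U^T\mathcal GA_{r'} .$$
The last term has rank at most $m_r$, so $m_{r'}\le m_r$. Equality requires every singular value of the middle inverse to exceed $e^{\ell^7}$. For the first column $u$ of $U$, the event $\mathcal E$ thus implies
$$|u^T\mathcal Gu-\tau_1^{-1}|\le e^{-\ell^7}.\tag{14}$$
The conditioning fixes $S$, $u$, $\tau_1$ and a vertex $x_0$ with $|u(x_0)|\ge1/L$.

On $\mathcal E$, the function $\psi=\mathcal Gu$ satisfies $|\psi(z)|\ge M^{-2}$ at some $z$ within distance $2\ell^2$ of $x_0$, in a column beyond $r$. Otherwise the identity $\psi=-G_{[1,r]}A_r\psi$ on $[1,r]$, together with (11), would give $|\psi|\le M^{-1/2}$ at $x_0$ and all its neighbors. The equation at $x_0$ would then give $|u(x_0)|\le CM^{-1/2}<1/L$.

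Suppose also that $[r+2,r']$ is passable. By Lemmas 3 and 5, a change on one patch near $x_0$ moves $u^T\mathcal Gu$ by at least $cM^{-4}e^{-6\ell^6}>2e^{-\ell^7}$. By (14), the new configuration is outside $\mathcal E$.

Each new configuration arises from at most $C\ell^{12}$ old ones, of comparable probability. Passability fails with probability less than $\frac12$. Therefore $\mathbb P(\mathcal E)\le\frac12+C\ell^{12}(1-\mathbb P(\mathcal E))$. ∎

*Proof of Proposition 4.* Except with probability $2e^{-2\ell}$, the box $\Lambda$ has no vertical run of length $\ell^2$ and no $\ell$ disjoint irregular $\ell$-boxes. All irregular $\ell$-boxes then lie in $\ell$ squares of side $9\ell$. So $G_{\le r}$ has at most $C\ell^3$ singular values above $M$.

In terms of column blocks,
$$(G_{\le r}-G_{[1,r]})(r,r)=G_{[1,r]}(r,1)\,A_0^T\,G_{\le r}(0,0)\,A_0\,G_{[1,r]}(1,r).$$
Hence $m_r\le C\ell^3$ if $r=\ell^8$ and $[1,r]$ is good.

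Apply Lemma 6 successively up to column $n=\ell^{25}$. There are about $\ell^{17}$ trials. By comparison with a binomial variable, the probability that $m_{\ell^8}\le C\ell^3$, that $[1,n]$ is good and that $m_n>0$ is at most $e^{-c\ell^5}$. Excluding a further probability $e^{-2\ell}$, we may assume that $\|S_n\|\le M^{-2}$ whenever $[1,n]$ is good. This holds for every choice of column 1, and also in the mirror image.

Call column $j$ *screened* if $[j-2n,j+2n]$ lies in $\Lambda$ and is good. All but $C\ell n$ columns are screened. Let $y$ lie in column $j$ or $j+1$, with $j$ screened. Let $\Phi_k$ be the norm of $G_\Lambda(\cdot,y)$ on columns $k,k+1$.

Applying (13) from both sides represents $G_\Lambda$ near column $j$ as the Green function of a good interval, perturbed by two terms of norm at most $M^{-2}$. Thus $\Phi_k\le2M$ for $|k-j|\le2\ell^8$.

For a screened column $k$ further left, (13) expresses the values on $[k,k+\ell^8]$ through those on the next column. The decay in (11) then gives $\Phi_k\le\Phi_{k+\ell^8}$. For any other $k$, (P2) gives $\Phi_k\le L^3\Phi_{k+1}$. The right side is treated alike, so $\|G_\Lambda(\cdot,y)\|\le L^{C\ell n}$.

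A normalized eigenfunction with eigenvalue $\lambda$ therefore obeys $|\phi(y)|\le|\lambda-E|L^{C\ell n}$ at all such $y$. Every column is within $C\ell n$ of a screened one, so (P2) extends a bound of this form to all of $\Lambda$. Hence
$$\|G_\Lambda\|\le L^{C\ell n}\le e^{\ell^{27}}\le e^{L^{1/4}}.$$

Finally, let $|x-y|\ge L/2$. Some square annulus around $y$, of width $L/(10\ell)$, separates $x$ from $y$ and meets no irregular $\ell$-box. Iterating (10) bounds $G_\Lambda(\cdot,y)$ on its middle line by $\|G_\Lambda\|e^{-cL/\ell^2}$. Cutting off along that line and applying $G_\Lambda$ gives
$$|G_\Lambda(x,y)|\le CL\,\|G_\Lambda\|^2e^{-cL/\ell^2}\le e^{-L^{1/2}}.$$
The total excluded probability is at most $e^{-\ell}$. ∎

Two consequences will be used. First, apply (10), at scale $\lceil|\ln\eta|\rceil$, to the normalized spectral projection of a vertex state onto $[E-\eta,E+\eta]$. For $E\in[E_0,E_0+2\delta]$ and $0<\eta<1$, this gives
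$$\mathcal N(E+\eta)-\mathcal N(E-\eta)\le C\exp\big(-|\ln\eta|^{1/200}\big).\tag{15}$$
Also $\kappa>0$, since large checkerboard squares have an eigenvalue below $E_0+\delta$ and occur with positive density.

Second, for two disjoint $r$-boxes and large $r$,
$$\mathbb P(\text{both are irregular at the same }E\text{, for some }E\in I)\le\exp(-r^{10^{-5}}).\tag{16}$$
We argue as in [15]. Put $\rho=\lfloor r^{1/200}\rfloor$. By Fubini and Markov, the irregular energies of the first box have measure at most $e^{-\rho/2}$, except with probability $e^{-\rho/2}$. They form at most $r^C$ intervals, since the Green function is rational in $E$. Choose a point in each. Except with probability $r^C\exp(-\rho^{1/200})$, all $\rho$-boxes of the second box are regular at these points. By (11), the second box is then regular throughout these intervals.

## 5 Level-spacing distributions

We reduce the torus to independent squares, as in [5,16]. Tile it, up to $o(N)$ sites, with $B$ squares $\Lambda$ of side $n=\lceil(\ln L)^{1000}\rceil$. Put $r=\lfloor\sqrt n\rfloor$ and $\eta=e^{-r^{1/2}/4}$. By (15), shifting an energy in $I$ by $\eta$ shifts its unfolded value by $o(1)$.

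Choose an eigenbasis of each $H_\Lambda$. Call an eigenpair *inner* if its energy lies in $I$ and its norm on the boundary of $\Lambda$ is at most $e^{-r^{1/2}/3}$.

By (10) and (16), with probability $1-o(1)$, each eigenfunction of a given square with energy in $I$ is at most $e^{-r^{1/2}/2}$ beyond distance $2r$ from its maximum. Those that are not inner then live within $5r$ of the boundary, so there are $O(rn)$ of them. The expected total number of inner eigenpairs is thus $(\kappa+o(1))N$.

Extended by zero, the inner eigenfunctions are orthonormal. They become exact eigenfunctions on the torus after a symmetric perturbation of norm at most $\eta$. Weyl's inequality matches their energies to different eigenvalues $\lambda_j$, within $\eta$.

Let $\Xi$ be the collection of unfolded inner energies. It is a union of $B$ independent, identically distributed point sets in $[0,\kappa N]$. It agrees with the unfolded torus levels from $I$, up to shifts $o(1)$ and an expected number $o(N)$ of exceptions.

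*Proof of Theorem 1(a).* Divide $[0,\kappa N]$ into cells of length $s'<s$. Let $\pi_i$ be the probability that a given square contributes to cell $i$. Then $B\sum_i\pi_i\le(\kappa+o(1))N$. By concavity, the expected number of occupied cells is
$$\sum_i\big[1-(1-\pi_i)^B\big]\le\frac{\kappa N}{s'}\big(1-e^{-s'}+o(1)\big).$$
The number of spacings at most $s$ is at least the number of points of $\Xi$ minus the number of occupied cells. Letting $s'\uparrow s$ gives (1). ∎

*Proof of Theorem 1(b).* This part uses Theorem 2 and Lemma 7, which are proved independently in Section 6. We first show that only $o(N)$ points of $\Xi$, in expectation, have a *companion*, meaning another level of the same square within unfolded distance $s$.

Take any vertex at distance at least $r$ from the boundary of its square, and translate its site to the origin. For $d\mathcal N$-almost every $\lambda$, differentiation of measures gives
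$$\liminf_{\lambda'\to\lambda}\frac{|\mathcal N(\lambda')-\mathcal N(\lambda)|}{|\lambda'-\lambda|}>0.$$
A fixed $d\mathcal N$-null set almost surely contains no eigenvalue of $H$. So this bound holds at every eigenvalue $\lambda\in I$, and none is an endpoint of $I$.

Each such $\lambda$ is simple. By Lemma 7, $H_\Lambda$ eventually has one eigenvalue within $\eta$ of $\lambda$ and no other within $e^{-\sqrt{\ln L}}$. This eigenvalue has no companion, and its eigenfunction converges to that of $H$.

The eigenfunctions of $H$ exhaust the spectral weight of $I$ at the chosen vertex. Hence the weight there of levels with a companion tends to zero almost surely, and so in mean. Summing over vertices proves the claim.

Now let $\mu(\xi)$ be the expected number of points of $\Xi$ in $(\xi,\xi+s]$. Each inner eigenfunction has spectral weight $1-o(1)$, for the infinite operator $H$, within $\eta$ of its energy. Taking traces over the squares and using (15) gives $\mu(\xi)\le s+o(1)$ uniformly. The average of $\mu$ over $[0,\kappa N]$ tends to $s$, so $\mu(\xi)\to s$ in mean over $\xi$.

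Let $\pi(\xi)$ be the probability that a given square contributes to $(\xi,\xi+s]$. Since companions are rare, $B\pi(\xi)\to s$ in mean as well. The probability $(1-\pi(\xi))^B$ of an empty window therefore tends in mean to $e^{-s}$. Integrating over $\xi$ and returning to the torus gives
$$\frac1{\kappa N}\,\mathbb E\sum_{\text{gaps }g}(g-s)_+\longrightarrow e^{-s},$$
where the gaps are those into which the levels divide $[0,\kappa N]$. These functions of $s$ are convex, so their one-sided derivatives converge too. This is (2). ∎

## 6 The eigenstates

*Localization.* We follow the argument of [17]. By (16) and Borel–Cantelli, the following holds almost surely for each $k$ and all large $r$: no two disjoint $r$-boxes within distance $r^k$ of the origin are irregular at the same energy in $I$.

Let $\phi\ne0$ be a polynomially bounded solution at $\lambda\in I$. Then $B_r(0)$ is irregular at $\lambda$ for all large $r$, since otherwise $\phi$ would vanish. So all $r$-boxes disjoint from it, within distance $r^k$, are regular at $\lambda$. Iterating (10) with $r\approx|x|^{2/k}$ gives $|\phi(x)|=O(e^{-|x|^\zeta})$ for every $\zeta<1$.

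Spectrally almost every energy admits a nonzero polynomially bounded solution (Schnol's theorem, see [18]). Hence the spectrum in $I$ is pure point.

**Lemma 7.** *Almost surely each eigenvalue $\lambda\in I$ has finite multiplicity $m$, and the following holds for $0<\nu<\frac14$ and $\frac12<\zeta<1$. Let $\Lambda_n$ be squares of side $n$ containing $B_{d_n}(0)$, with $d_n\ge\sqrt n/2$. For large $n$, the operator $H_{\Lambda_n}$ has exactly $m$ eigenvalues within $e^{-n^\nu}$ of $\lambda$. These eigenvalues and their spectral projection are within $e^{-d_n^\zeta}$ of those of $H$.*

*Proof.* Apply (10) at energy $\lambda$ and scale $|x|^\nu$. Every normalized eigenfunction in question is at most $\exp(-|x|^{\nu/3})$ for large $|x|$, uniformly in $n$. So is every normalized eigenfunction of $H$ at $\lambda$.

These functions form a precompact set in $\ell^2$, and their limits as $n\to\infty$ are eigenfunctions of $H$ at $\lambda$. Thus $m$ is finite and there are eventually at most $m$ eigenvalues in the window. Truncating the eigenfunctions of $H$ gives the remaining statements. ∎

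*Simplicity for the mosaic.* Put $L=\ell^{200}$, $\Lambda=B_L(0)$ and $Q=B_{\ell^2}(0)$. Let $\Pi$ be a spectral projection of $H_Q$ onto $m\ge2$ consecutive eigenvalues, the lowest being $E_1\le E_0+2\delta$. Let $J=[E_1-e^{-\ell/2},E_1+e^{-\ell/2}]$. Define the event $\mathcal B$ by three conditions:

1. $\|(H_\Lambda-E_1)\Pi\|\le e^{-\ell}$ and $\|(H_\Lambda+\Pi-E_1)^{-1}\|\le M$.
2. $H_\Lambda$ has $m$ eigenvalues in $J$, with spread $\Delta\le e^{-\ell^{100}}$.
3. $\Lambda$ has no vertical run of length $\ell^2$, and its part to the right of $Q$ is good and passable at $E_1$.

If $H$ has a multiple eigenvalue in $I$, Lemma 7 gives conditions 1 and 2 for some $\Pi$ and all large $\ell$. By independence, condition 3 holds for all choices of $\Pi$ with probability $1-o(1)$. There are at most $C\ell^8$ choices. It therefore suffices to prove $\mathbb P(\mathcal B)\le C\ell^{-30}$ for fixed $\Pi$, conditionally on the configuration in $Q$.

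For $E\in J$, define on the range of $\Pi$
$$\Psi(E)=(H_\Lambda+\Pi-E)^{-1}\Pi,\qquad F(E)=\Pi\Psi(E).$$
Condition 1 gives $\Psi=\Pi+o(1)$ and $dF/dE=\Psi^T\Psi=1+o(1)$. The eigenvalues of $H_\Lambda$ in $J$ are the energies at which $F$ has eigenvalue 1, and their eigenfunctions lie in the range of $\Psi(E)$.

Let $\lambda$ be the lowest of them and $\Psi=\Psi(\lambda)$. Let $\alpha_r$ be the Hilbert–Schmidt norm of $\Psi$ on column $r$. For a vertex $z$ in that column, put $\pi_r(z)=|\Psi(z)|^2/\alpha_r^2$.

To the right of column $r$ we have $\Psi=-G_{>r}A_r^T\Psi$. So (11) and (P2) give, on $\mathcal B$,
$$\alpha_r\ge e^{-\ell^{51}},\qquad\alpha_{r+d}\le e^{-d/(2\ell)}\alpha_r\qquad(\ell^3\le r\le\ell^{50},\ d\ge\ell^3).\tag{17}$$

Fix such an $r$ and a vertex $z$ with $\pi_r(z)\ge L^{-2}$. These vertices carry at least half of the weight $\pi_r$. Apply Lemma 5 with $S=-\Pi$ and the unit vector $u$ in the range of $\Pi$ that maximizes $|(\Psi u)(z)|$. The block inversion in (12) holds for every vector in this range, so
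$$F_\sigma(\lambda)=\mathrm{const}+\beta^TT_\sigma^{-1}\beta,\qquad\beta=T_\omega\Psi|_D,\qquad e^{-4\ell^6}\alpha_r\le\|\beta\|\le e^{-\ell^2/3}\alpha_r .$$

By Lemma 3, two members of $\mathcal F$ that differ by one flip have matrices $F_\sigma(\lambda)$ differing by at least $c\|\beta\|^2$ in norm. A flip in the mosaic has one positive and one negative eigenvalue. Since the $T_\sigma$ are positive definite, this difference has at most one eigenvalue of each sign. As $m\ge2$, the spread of its eigenvalues is at least its norm.

Hence one of the two configurations, $\omega'$, has a matrix $F_\sigma(\lambda)$ with spread at least $c\|\beta\|^2$. Also $\|F_\sigma(\lambda)-1\|\le C\|\beta\|^2$, by condition 2 and (17).

Let primes denote quantities computed from $\omega'$. The resolvent identity shows that $\omega'$ satisfies condition 1 with $CM^2$ in place of $M$. Its $m$ eigenvalues in $J$ therefore lie within $C\|\beta\|^2$ of $\lambda$, and their spread $\Delta'$ is comparable to $\|\beta\|^2$. The same identity gives $\|\Psi'-\Psi\|_{\rm HS}\le e^{-\ell}\alpha_r$. With (17), we obtain
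$$\pi_r'(z)\ge\tfrac12\pi_r(z),\qquad e^{-\ell^7}\le\frac{\Delta'}{(\alpha_r')^2}\le1,\qquad\alpha_k'\ge e^{\ell^7}\alpha_r'\quad(\ell^3\le k\le r-3\ell^8).$$

By the last two bounds, a given $\omega'$ can arise from at most $C\ell^8$ values of $r$. Given $\omega'$, $r$ and $z$, there are at most $C\ell^{12}$ original configurations, all of comparable probability. Summing over the admissible $r$ and $z$ gives
$$\tfrac13\ell^{50}\,\mathbb P(\mathcal B)\le\sum_{\omega\in\mathcal B}\sum_{r,z}\mathbb P(\omega)\,\pi_r(z)\le C\ell^{20}.$$
This completes the proof of Theorem 2. ∎

## 7 Conclusions

Random connectivity alone localizes a positive fraction of the states on both of Le Caër's graphs, for every flip probability $0<p<1$. These states prevent the spacing distribution of the complete spectrum from tending to the GOE law. For the mosaic, their spacings follow Poisson's law exactly.

The proof gives no useful numerical value for $\kappa$, so it is compatible with the repulsion observed in [2] on $60\times60$ systems. It does not address the center of the band. For the triangulation, the exact law (2) would follow by the same argument from simplicity of the eigenvalues. We have not proved this, because a flip there has two eigenvalues of each sign.

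## References

[1] G. Le Caër, J. Phys. A **24** (1991) 4655

[2] U. Grimm, R. A. Römer, and G. Schliecker, *Electronic states in topologically disordered systems*, arXiv:cond-mat/9811360

[3] M. Puschmann, P. Cain, M. Schreiber, and T. Vojta, arXiv:1508.04284

[4] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88** (1983) 151

[5] N. Minami, Commun. Math. Phys. **177** (1996) 709

[6] OpenAI, *Pure-point spectrum for the two-dimensional Anderson model at every positive disorder*, preprint (2026), github.com/openai/math

[7] J. Bourgain and C. E. Kenig, Invent. Math. **161** (2005) 389

[8] J. Ding and C. K. Smart, Invent. Math. **219** (2020) 467

[9] L. Li and L. Zhang, Duke Math. J. **171** (2022) 327

[10] L. Li, S. Liu, and L. Zhang, arXiv:2609.30209

[11] Y. Han, arXiv:2610.21268

[12] J. Z. Imbrie, Rev. Math. Phys. **33** (2021) 2150024

[13] S. Liu, Y. Shi, and Z. Zhang, arXiv:2604.18989

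[14] M. L. Mehta, *Random Matrices*, 2nd ed., Academic Press, Boston (1990)

[15] A. Elgart, M. Tautenhahn, and I. Veselić, Ann. Henri Poincaré **12** (2011) 1571; V. Chulaevsky, J. Stat. Phys. **154** (2014) 1391

[16] F. Germinet and F. Klopp, J. Eur. Math. Soc. **16** (2014) 1967

[17] H. von Dreifus and A. Klein, Commun. Math. Phys. **124** (1989) 285

[18] W. Kirsch, *An invitation to random Schrödinger operators*, arXiv:0709.3707
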